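\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\grad}{grad}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Se}{\mathbb{S}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\so}{{\rm o}}

\begin{document}

\title[Rigidity from finitely many eigenvalues]{Spheres and projective spaces:
rigidity from finitely many eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

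\begin{abstract}
We show that in every dimension $n\geq2$ the round sphere is determined among
closed spin manifolds of that dimension by four eigenvalues, two of the
Laplace--Beltrami operator and two of the connection Laplacian on spinors. For
even $n$, we show that real projective space is determined among all closed
$n$-manifolds by two eigenvalues of the Hodge Laplacian. No assumptions on
curvature, volume or diameter are made. On each non-orientable manifold of
dimension at least three we then find the exact supremum of the ratio between
the first positive eigenvalue on functions and the $m$th eigenvalue on forms of
top degree, for all $m\geq2$. Finally, Berger's question of whether the spectrum
on functions alone determines the sphere, which we leave open, is reduced to the
vanishing of the integrals of the cubes of first eigenfunctions.
\end{abstract}
\maketitle

\setcounter{tocdepth}{2}
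\tableofcontents

\section{Introduction}
Let $M$ be a closed connected Riemannian manifold of dimension $n\geq2$, and let
$\Se^n$ and $\RP^n$ be the sphere and the real projective space with their
metrics of constant curvature one. Our concern is with how much spectral
information is needed in order to recognise these two spaces among all such
manifolds.

Writing $\Delta=d^*d+dd^*$, we consider the three eigenvalue problems
\[
\mbox{(F)}\quad \Delta u=\lambda u,\qquad\quad
\mbox{(T)}\quad \Delta\omega=\nu\omega,\qquad\quad
\mbox{(S)}\quad \nabla^*\nabla\psi=\mu\psi,
\]
for functions $u$, forms $\omega$ of top degree $n$ and, when $M$ is endowed with
a spin structure, spinors $\psi$. The corresponding eigenvalues, repeated
according to multiplicity, will be written as
\[
0=\lambda_0<\lambda_1\leq\lambda_2\leq\dots,\qquad
0\leq\nu_1\leq\nu_2\leq\dots,\qquad 0\leq\mu_1\leq\mu_2\leq\dots.
\]
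Problems (F) and (T) are equivalent when $M$ is orientable. Otherwise they
correspond to the even and odd functions on the orientation cover, respectively.

A question going back to Berger asks whether the sequence $(\lambda_k)$
determines $\Se^n$ -- see~\cite{bgm}. Tanno showed that this is the case for
$n\leq6$~\cite{t1}, and in all dimensions among metrics close to the round
one~\cite{t2}, while Patodi showed that constant curvature may be read off from
the spectra on forms of degrees zero, one and two~\cite{pa}. These results rest on
the heat invariants, and so they use infinitely many eigenvalues.

In the case of problem (F) this cannot be avoided. Colin de
Verdi\`ere~\cite{cdv1,cdv2} proved that any finite part of the spectrum may be
prescribed on any closed manifold of dimension at least three, and
Lohkamp~\cite{lo} that the volume may be prescribed at the same time. Results of
the same type for differential forms are due to Guerini~\cite{gu} and
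Jammes~\cite{ja}. In the opposite direction, the closest earlier result of which
we are aware is Hijazi's inequality between the lowest eigenvalues of the Dirac
operator and of the conformal Laplacian~\cite{hi}. Equality there produces Killing
spinors and, together with a multiplicity, this identifies the sphere. That
argument works because the scalar curvature appears as a potential in both
operators, which is not the case for the three problems above.

The aim of this article is to decide whether finitely many eigenvalues of these
problems can determine a manifold. We find that they can, as soon as two of the
problems are taken together. The spinor bundle has rank
$r=2^{\lfloor n/2\rfloor}$, and on the sphere we have
\begin{equation}\label{spheredata}
\lambda_1=\lambda_{n+1}=n,\qquad \mu_{2r}=\frac n4,\qquad
\mu_{2r+1}=\frac n4+n+1.
\end{equation}

\begin{thmx}[Four eigenvalues determine the sphere]\label{thmsphere}
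Let $M$ be a closed connected Riemannian spin manifold of dimension $n\geq2$ such
that
\begin{equation}\label{spherehyp}
\lambda_1=\lambda_{n+1}=n,\qquad \mu_{2r}\leq\frac n4,\qquad
\mu_{2r+1}\geq\frac n4+n+1.
\end{equation}
Then $M$ is isometric to $\Se^n$.
\end{thmx}
\begin{remark}
Clifford multiplication plays no part in the proof. The conclusion holds whenever
$M$, spin or not, carries a Hermitian bundle of some rank $r$ with a metric
connection for which~\eqref{spherehyp} is satisfied.
\end{remark}

For even $n$ the space $\RP^n$ has $\lambda_1=2(n+1)$ and $\nu_{n+1}=n$, and here
the Hodge Laplacian is enough. We know of no earlier example of a manifold which
is determined among all those of its dimension by finitely many Hodge eigenvalues.

\begin{thmx}[Two eigenvalues determine projective space]\label{thmproj}
Let $M$ be a closed connected Riemannian manifold of dimension $n\geq2$ such that
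\[
\lambda_1\geq2(n+1)\qquad\mbox{and}\qquad\nu_{n+1}\leq n.
\]
Then $n$ is even and $M$ is isometric to $\RP^n$.
\end{thmx}

Behind this lies an obstruction to prescribing the spectra of (F) and (T)
simultaneously. It is present on every non-orientable manifold, and we are able to
measure it exactly.

\begin{thmx}[The optimal ratio]\label{thmratio}
Let $M$ be a closed connected non-orientable manifold of dimension $n\geq3$, and
let $m\geq2$. Then
\[
\sup_g\frac{\lambda_1(g)}{\nu_m(g)}=\frac{2m}{m-1},
\]
the supremum being taken over all smooth metrics on $M$. It is not attained if
$m>n+1$. For $m=n+1$ it is attained only by the round metrics on $\RP^n$ with $n$
even.
\end{thmx}

We do not settle Berger's question itself. What the method gives is the following
reduction, valid in all dimensions.

\begin{thmx}[Functions alone]\label{thmcubic}
Let $M$ be a closed connected Riemannian manifold of dimension $n\geq2$ with
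$\lambda_1=\lambda_{n+1}=n$ and $\lambda_{n+2}\geq2(n+1)$, as happens when $M$ is
isospectral to $\Se^n$. Then $M$ is isometric to $\Se^n$ if and only if
$\int_M\varphi^3=0$ for every eigenfunction $\varphi$ with eigenvalue $n$.
\end{thmx}
\begin{remark}
The condition holds if the action of the isometry group on the first eigenspace
has no non-zero invariant cubic form, for instance if some isometry acts there as
$-\id$. By~\cite{cdv2} it may not be omitted from the theorem when $n\geq3$. A
different characterisation of $\Se^2$ by its first eigenfunctions was given
recently in~\cite{bm}.
\end{remark}

All four results start from an identity for the pointwise Gram matrix of a family
of eigensections. Products of first eigenfunctions were used as test functions by
Milman~\cite{mi}, who obtained a sharp bound of this type for the
Hilbert--Brunn--Minkowski operator, and for a single function the identity is a
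sum rule found in the work of Bonifacio and Hinterbichler~\cite{bh}. The principle
that a bundle of rank $r$ has at most $r$ eigenvalues which are small in comparison
with $\lambda_1$ is due to Gallot and Meyer~\cite{gm}. For
Theorem~\ref{thmsphere} the equality case in this comparison is not sufficient, and
we combine it with test sections built in the manner of Payne, P\'olya and
Weinberger~\cite{ppw}.

We set up the notation and prove the identity in Section~\ref{secproducts}.
Theorem~\ref{thmsphere} is proved in Section~\ref{secsphere}, and the other three
theorems, which concern line bundles, in Section~\ref{seclines}.
Appendix~\ref{apspectra} lists the spectra of the model spaces, while
Appendix~\ref{apgraphs} contains the construction of the metrics needed for
Theorem~\ref{thmratio}.

\section{Products of eigensections}\label{secproducts}
\subsection{Notation and definitions}
Except in Appendix~\ref{apgraphs}, integrals over $M$ are taken with respect to the
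Riemannian measure normalised to have total mass one. For linear maps we write
$\langle A,B\rangle=\operatorname{Re}\tr(A^*B)$ and $|A|^2=\langle A,A\rangle$.

Let $E$ be a vector bundle over $M$ of rank $r$ over $\K=\R$ or $\mathbb C$, with
a fibre metric and a metric connection $\nabla$. Let $\psi_1,\dots,\psi_m$ be
orthonormal eigensections of $\nabla^*\nabla$, not necessarily the first ones, and
let $D$ be the diagonal matrix of their eigenvalues. At each point $p$ define
\[
\Psi(p):\K^m\to E_p,\qquad \Psi(p)v=\sum_{a=1}^m v_a\psi_a(p),
\qquad\mbox{and}\qquad G=\Psi^*\Psi.
\]
Then $G$ is a non-negative matrix and
\begin{equation}\label{basic}
\nabla^*\nabla\Psi=\Psi D,\qquad \int_MG=I.
\end{equation}

\begin{definition}[Admissible threshold]
A number $\Lambda>0$ is \emph{admissible} for $\Psi$ if each entry of $G-I$ is
orthogonal to all the eigenfunctions of problem (F) whose eigenvalue is smaller
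than $\Lambda$.
\end{definition}
By~\eqref{basic}, every $\Lambda\in(0,\lambda_1]$ is admissible.

\subsection{The Gram matrix identity}
\begin{lemma}\label{identity}
With the above notation,
\[
\int_M|dG|^2+2\int_M|(\nabla\Psi)\Psi^*|^2=2\int_M\tr(DG^2).
\]
\end{lemma}
\begin{proof}
We take the inner product of the first equation in~\eqref{basic} with $\Psi G$ and
integrate by parts. Denoting by an index $j$ the derivatives along a local
orthonormal frame, we obtain
\[
\int_M\tr(DG^2)=\int_M\sum_j\Big(\langle\nabla_j\Psi,(\nabla_j\Psi)G\rangle
+\langle\nabla_j\Psi,\Psi\,\partial_jG\rangle\Big).
\]
The first term inside the sum equals $|(\nabla_j\Psi)\Psi^*|^2$. The second is
$\langle\Psi^*\nabla_j\Psi,\partial_jG\rangle$, and this equals
$|\partial_jG|^2/2$ because the Hermitian part of $\Psi^*\nabla_j\Psi$ is
$\partial_jG/2$.
\end{proof}

\begin{proposition}\label{comparison}
Assume that $D\leq\mu I$ and that $\Lambda$ is admissible for $\Psi$. Then
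\begin{equation}\label{maininequality}
2m\mu\geq(m-r)\Lambda.
\end{equation}
If equality holds, then
\begin{enumerate}[{\rm 1)}]
\item $\Delta G=\Lambda(G-I)$;
\item $(\nabla\Psi)\Psi^*=0$;
\item $D=\mu I$;
\item $\Psi\Psi^*=(m/r)\id_E$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $B=\int_M|G|^2$. From~\eqref{basic} and the identities $|\Psi\Psi^*|=|G|$ and
$\tr\Psi\Psi^*=\tr G$ we have
\[
\int_M|G-I|^2=B-m,\qquad
\int_M\Big|\Psi\Psi^*-\frac mr\id_E\Big|^2=B-\frac{m^2}{r}.
\]
Together with Lemma~\ref{identity} these give
\begin{align*}
\Big(2\mu-\frac{m-r}{m}\Lambda\Big)B
={}&\int_M\Big(|dG|^2-\Lambda|G-I|^2\Big)+2\int_M|(\nabla\Psi)\Psi^*|^2\\
&+2\int_M\tr\big((\mu I-D)G^2\big)
+\frac{\Lambda r}{m}\int_M\Big|\Psi\Psi^*-\frac mr\id_E\Big|^2.
\end{align*}
The four terms on the right are non-negative, the first because $\Lambda$ is
admissible. Since $B>0$, this proves~\eqref{maininequality}. In the case of
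equality they all vanish, yielding 1) to 4) in that order. For 3) we use the fact
that the diagonal entries of $\int_MG^2$ are positive.
\end{proof}

\subsection{Maps into spheres}
\begin{lemma}\label{isometry}
Let $N$ be a closed connected Riemannian manifold of dimension $n\geq2$, and let
$x=(x_1,\dots,x_m):N\to\Se^{m-1}$ be a smooth map such that
\begin{equation}\label{gradients}
\langle dx_a,dx_b\rangle=\delta_{ab}-x_ax_b,\qquad 1\leq a,b\leq m.
\end{equation}
Then $m\leq n+1$, and if $m=n+1$ the map $x$ is an isometry onto $\Se^n$.
\end{lemma}
\begin{proof}
Condition~\eqref{gradients} states that $dx\,(dx)^*$ is the orthogonal projection
of $\R^m$ onto the tangent space of the sphere. Hence $(dx)^*$ embeds this space
isometrically in the tangent space of $N$, and $m-1\leq n$. If $m-1=n$, then $x$ is
a local isometry. Since $N$ is compact it is a covering map, and $\Se^n$ is simply
connected.
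\end{proof}

\section{Proof of Theorem~\ref{thmsphere}}\label{secsphere}
We let $m=2r$ and form $\Psi$ from the first $m$ eigensections.
By~\eqref{spherehyp} we may apply Proposition~\ref{comparison} with $\mu=n/4$ and
$\Lambda=n$, and these values give equality in~\eqref{maininequality}. Writing
$H=\nabla^*\nabla-n/4$, we thus have
\begin{equation}\label{equalitycase}
H\Psi=0,\qquad(\nabla\Psi)\Psi^*=0,\qquad\Psi\Psi^*=2\id_E.
\end{equation}
It follows that $P=G/2$ is an orthogonal projection at each point, that $J=G-I$
satisfies $J^2=I$, and that $|\Psi|^2=|J|^2=m$.

\begin{remark}
These relations do not yet identify $M$. They also hold on the product of a circle
of length $2\pi/\sqrt n$ and a small flat torus, with spinors which are
antiperiodic along the circle and periodic along the torus.
\end{remark}

We now bring in $\lambda_{n+1}$ and $\mu_{2r+1}$, and divide the rest of the
argument into two lemmas. Let $\varphi_1,\dots,\varphi_{n+1}$ be real orthonormal
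eigenfunctions with eigenvalue $n$, and set
\[
x_i=\frac{\varphi_i}{\sqrt{n+1}},\qquad\gamma_i=\sqrt{n+1}\int_M\varphi_iJ.
\]
The $\gamma_i$ are constant Hermitian matrices.

\begin{lemma}\label{ladder}
We have $\langle\gamma_i,\gamma_j\rangle=m\delta_{ij}$ and $J=\sum_ix_i\gamma_i$.
Furthermore,
\begin{equation}\label{laddereq}
\Psi\gamma_i=x_i\Psi+2\nabla_{\grad x_i}\Psi.
\end{equation}
\end{lemma}
\begin{proof}
Let $\varphi$ be a real function of norm one in the span of the $\varphi_i$, and
define
\[
A(\varphi)=\int_M\varphi J=\int_M\varphi G,\qquad
\Theta=\varphi\Psi-\Psi A(\varphi).
\]
Then $\int_M\Psi^*\Theta=0$, so that the columns of $\Theta$ are orthogonal to the
first $m$ eigensections, and $\int_M|\Theta|^2=m-|A(\varphi)|^2$. By the product
rule,
\begin{equation}\label{product}
H\Theta=H(\varphi\Psi)=n\varphi\Psi-2\nabla_{\grad\varphi}\Psi.
\end{equation}
Since $H\Psi=0$ and $|\Psi|^2=m$ is constant, this yields
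\[
\int_M\langle\Theta,H\Theta\rangle
=\int_M\langle\varphi\Psi,H(\varphi\Psi)\rangle=nm.
\]
The last condition in~\eqref{spherehyp} states that $H\geq n+1$ on the orthogonal
complement of the first $m$ eigensections. Hence
$nm\geq(n+1)(m-|A(\varphi)|^2)$, that is,
\begin{equation}\label{lowerA}
|A(\varphi)|^2\geq\frac{m}{n+1},
\end{equation}
with equality only if $H\Theta=(n+1)\Theta$.

On the other hand, Bessel's inequality applied to the entries of $J$ gives
\begin{equation}\label{bessel}
\sum_{i=1}^{n+1}|A(\varphi_i)|^2\leq\int_M|J|^2=m.
\end{equation}
The $n+1$ eigenvalues of the quadratic form $\varphi\mapsto|A(\varphi)|^2$ are thus
all at least $m/(n+1)$, while their sum is at most $m$. We conclude that equality
holds in~\eqref{lowerA} for every $\varphi$, and also in~\eqref{bessel}. The former
gives $\langle\gamma_i,\gamma_j\rangle=m\delta_{ij}$, and the latter
$J=\sum_i\varphi_iA(\varphi_i)=\sum_ix_i\gamma_i$. Finally, substituting
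$H\Theta=(n+1)\Theta$ in~\eqref{product} we obtain
\[
(n+1)\Psi A(\varphi)=\varphi\Psi+2\nabla_{\grad\varphi}\Psi,
\]
which is~\eqref{laddereq}.
\end{proof}

\begin{lemma}\label{submersion}
The map $x=(x_1,\dots,x_{n+1})$ takes its values in $\Se^n$ and
satisfies~\eqref{gradients}.
\end{lemma}
\begin{proof}
Multiplying~\eqref{laddereq} on the right by $\Psi^*$ and
using~\eqref{equalitycase} we get
\[
\Psi\gamma_i\Psi^*=2x_i\id_E,\qquad\mbox{and hence}\qquad P\gamma_iP=x_iP.
\]
Therefore $P=PJP=|x|^2P$, and $|x|=1$.

We now multiply~\eqref{laddereq} on the left by $\Psi^*/2$ and add the adjoint of
the resulting identity. This gives
\[
dJ(\grad x_i)=P\gamma_i+\gamma_iP-2x_iP=T\gamma_i,
\quad\mbox{where}\quad TA=PA(I-P)+(I-P)AP.
\]
At each point $T$ is an orthogonal projection on the space of Hermitian matrices.
By Lemma~\ref{ladder} we have $x_j=\langle J,\gamma_j\rangle/m$, and so
\[
S_{ij}:=\langle dx_i,dx_j\rangle=\frac1m\langle T\gamma_i,\gamma_j\rangle.
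\]
As the matrices $\gamma_i/\sqrt m$ are orthonormal, the eigenvalues of $S$ lie in
$[0,1]$. Differentiating $|x|^2=1$ gives $Sx=0$, while
$0=\Delta|x|^2=2n-2\tr S$. The $n$ eigenvalues of $S$ on the orthogonal complement
of $x$ therefore add up to $n$, and must all be equal to one. This
is~\eqref{gradients}.
\end{proof}

Theorem~\ref{thmsphere} follows from Lemmas~\ref{submersion}
and~\ref{isometry}.\qed

\section{Real line bundles}\label{seclines}
\subsection{The case of equality}
On a real line bundle with a metric connection every local section of unit length
is parallel. With respect to such a frame sections become functions, and
$\nabla^*\nabla$ becomes $\Delta$. For the bundle of $n$-forms this identification
is the local Hodge star, so that $\nabla^*\nabla$ is the operator in problem (T).

\begin{lemma}\label{line}
Let $E$ be a real line bundle and $m\geq2$. Assume that $D\leq(m-1)I$ and that $2m$
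is admissible for $\Psi$. Then $D=(m-1)I$ and, in any local frame of unit length,
the functions $x_a=\psi_a/\sqrt m$ satisfy $|x|=1$ and~\eqref{gradients}.
\end{lemma}
\begin{proof}
The values $r=1$, $\mu=m-1$ and $\Lambda=2m$ give equality
in~\eqref{maininequality}. Since $G_{ab}=mx_ax_b$, Proposition~\ref{comparison}
yields
\[
|x|=1,\qquad\Delta x_a=(m-1)x_a,\qquad\Delta(x_ax_b)=2mx_ax_b-2\delta_{ab}.
\]
It remains to compare the last identity with
$\Delta(x_ax_b)=2(m-1)x_ax_b-2\langle dx_a,dx_b\rangle$.
\end{proof}

\subsection{Proof of Theorem~\ref{thmproj}}
We apply Lemma~\ref{line} to the first $m=n+1$ eigenforms of degree $n$. In
particular $\nu_1=n>0$, so $M$ is not orientable and its orientation cover
$\widetilde M$ is connected. The $x_a$ are globally defined on $\widetilde M$, and
they change sign under the deck involution. By Lemma~\ref{isometry} they define an
isometry from $\widetilde M$ onto $\Se^n$, which takes this involution to the
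antipodal map. Hence $M$ is isometric to $\RP^n$, and $n$ is even because $M$ is
not orientable.\qed

\begin{remark}
The same proof applies to any real line bundle, and then characterises $\RP^n$ with
its tautological bundle for odd $n$ as well.
\end{remark}

\subsection{Proof of Theorem~\ref{thmcubic}}
On $\Se^n$ the first eigenfunctions are odd, and so their cubes have zero integral.
Conversely, let $\varphi_1,\dots,\varphi_{n+1}$ be an orthonormal basis of the
first eigenspace of $M$, regarded as sections of the trivial line bundle. By
polarisation the hypothesis gives $\int_M\varphi_a\varphi_b\varphi_c=0$ for all
$a,b,c$. The entries of $G-I$ are thus orthogonal both to the constants and to the
first eigenspace, and $2(n+1)$ is admissible. The result follows from
Lemmas~\ref{line} and~\ref{isometry}.\qed

\subsection{Proof of Theorem~\ref{thmratio}}
Proposition~\ref{comparison} with $r=1$, $\mu=\nu_m$ and $\Lambda=\lambda_1$ gives
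$\lambda_1/\nu_m\leq2m/(m-1)$. If equality holds we may rescale the metric so that
$\nu_m=m-1$ and $\lambda_1=2m$. Lemmas~\ref{line} and~\ref{isometry}, the latter
applied on the orientation cover, then show that $m\leq n+1$, and the case $m=n+1$
is covered by Theorem~\ref{thmproj}. To see that the constant is optimal we pass
through graphs.

\begin{definition}[Signed graphs]
A \emph{signed graph} $\Gamma$ is a finite connected graph, possibly with loops and
multiple edges, in which each vertex $v$ has a weight $w_v>0$, and each edge $e$,
with endpoints $e_\pm$, has a conductance $c_e>0$ and a sign $s_e\in\{-1,1\}$. For
real functions on the vertices we consider the forms
\[
q^+(f)=\sum_ec_e\big(f(e_+)-f(e_-)\big)^2,\qquad
q^-(f)=\sum_ec_e\big(f(e_+)-s_ef(e_-)\big)^2.
\]
With respect to $\sum_vw_vf(v)^2$, we denote the first positive eigenvalue of $q^+$
by $\lambda_1(\Gamma)$ and the $m$th eigenvalue of $q^-$ by $\nu_m(\Gamma)$.
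\end{definition}

Let $K_t>0$ be the heat kernel of $\Se^{m-1}$, and consider the bounded form
\[
Q_t(u)=\big\langle u,(1-e^{-t\Delta})u\big\rangle_{L^2}
=\frac12\iint K_t(y,z)\big(u(y)-u(z)\big)^2\,dy\,dz.
\]
Up to a null set, we divide $\Se^{m-1}$ into disjoint sets
$\pm U_1,\dots,\pm U_N$ of positive measure and diameter at most $\eta$. Let
$\Gamma$ have vertices $1,\dots,N$ with weights $w_v=|U_v|$ and, for each ordered
triple $(v,v',s)$ with $s=\pm1$, one edge from $v$ to $v'$ with sign $s$ and
conductance
\[
\frac12\int_{U_v}\int_{sU_{v'}}K_t(y,z)\,dz\,dy.
\]
If $u^+$ and $u^-$ are the even and odd step functions which equal $f(v)$ on $U_v$,
then
\[
Q_t(u^\pm)=2q^\pm(f),\qquad\|u^\pm\|_{L^2}^2=2\sum_vw_vf(v)^2.
\]
The first positive eigenvalue of $\Se^{m-1}$ on even functions is $2m$. The $m$
coordinate functions have eigenvalue $m-1$, and they are uniformly approximated by
odd step functions as $\eta\to0$. Hence, for fixed $t$,
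\[
\lambda_1(\Gamma)\geq1-e^{-2mt},\qquad
0<\nu_m(\Gamma)\leq1-e^{-(m-1)t}+\so(1)\quad\mbox{as }\eta\to0.
\]
Letting first $\eta$ and then $t$ go to zero, we find graphs for which
$\lambda_1(\Gamma)/\nu_m(\Gamma)$ exceeds any given number smaller than
$2m/(m-1)$. By Lemma~\ref{realisation} the same is then true of metrics on
$M$.\qed

\appendix
\section{The spectra of the model spaces}\label{apspectra}
The distinct eigenvalues of problem (F) on $\Se^n$ are $k(k+n-1)$ for $k\geq0$, and
the corresponding eigenfunctions have parity $(-1)^k$~\cite{bgm}. The eigenvalue
$n$ has multiplicity $n+1$, so that $\lambda_1=\lambda_{n+1}=n$ and
$\lambda_{n+2}=2(n+1)$. When $n$ is even the antipodal map reverses orientation.
Functions and $n$-forms on $\RP^n$ then correspond to even and odd $k$,
respectively, giving $\lambda_1=2(n+1)$ and $\nu_1=\nu_{n+1}=n$.

The Dirac operator $\mathcal D$ of $\Se^n$ has eigenvalues $\pm(n/2+k)$ for
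$k\geq0$, each with multiplicity $r\binom{k+n-1}{k}$~\cite{ba}. By the Lichnerowicz
formula $\nabla^*\nabla=\mathcal D^2-n(n-1)/4$. The eigenvalues of problem (S) are
therefore $n/4+k(k+n)$ with multiplicity $2r\binom{k+n-1}{k}$, which
gives~\eqref{spheredata}.

\section{From signed graphs to metrics}\label{apgraphs}
The construction below is that of Colin de Verdi\`ere~\cite{cdv1,cdv2}, with the
orientation character used to encode the signs. We need only one-sided estimates,
and prove these directly. Measures are not normalised in this appendix.

\begin{lemma}\label{realisation}
Let $M$ be a closed connected non-orientable manifold of dimension $n\geq3$, and
let $\Gamma$ be a signed graph with at least $m\geq2$ vertices and
$\nu_m(\Gamma)>0$. Then
\[
\sup_g\frac{\lambda_1(g)}{\nu_m(g)}\geq\frac{\lambda_1(\Gamma)}{\nu_m(\Gamma)}.
\]
\end{lemma}
\begin{proof}
We identify $n$-forms with sections of the flat orientation line bundle, which does
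not depend on the metric.

\smallskip
1) Choose disjoint oriented cubes $C_v$ in $M$, one for each vertex. For each edge
$e$ choose an arc from a face of $C_{e_-}$ to a face of $C_{e_+}$, lying otherwise
outside the cubes, which transports the orientation with sign $s_e$. This is
possible because the complement of the cubes is connected and non-orientable. Since
$n\geq3$, the arcs may be taken to be embedded and disjoint. Fix a smooth metric
$g$ for which $C_v$ is a Euclidean cube of volume $w_v$, and each arc is the axis
of a flat cylinder, of length $\ell_e$ say, meeting the cubes exactly in its two
end discs.

For small $\varepsilon$ let $T_e$ be the coaxial cylinder whose cross-section has
volume $\varepsilon c_e\ell_e$, and let $U$ be the union of all the $C_v$ and
$T_e$. To a function $f$ on the vertices we associate the section over $U$ which
equals $f(v)$ on $C_v$ and is affine along each $T_e$. Its energy is
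$\varepsilon q^-(f)$, and the square of its norm is at least $\sum_vw_vf(v)^2$. We
thus have an $m$-dimensional space of Lipschitz sections over $U$ on which the
Rayleigh quotient is at most $\varepsilon\nu_m(\Gamma)$.

\smallskip
2) We claim that, as $\varepsilon\to0$ and uniformly over smooth functions $u$,
\begin{equation}\label{poincareU}
\min_{b\in\R}\int_U(u-b)^2\leq
\frac{1+\so(1)}{\varepsilon\lambda_1(\Gamma)}\,\mathcal E,
\qquad\mbox{where }\mathcal E=\int_U|du|^2.
\end{equation}
Let $f(v)$ be the mean of $u$ over $C_v$, and let $a_{e,\pm}$ be its means over the
end discs of $T_e$. After subtracting a constant we may assume that
$\sum_vw_vf(v)=0$. The trace embedding of $H^1(C_v)$ in
$L^{2(n-1)/(n-2)}(\partial C_v)$, together with the H\"older and Poincar\'e
inequalities, gives
\[
\varepsilon\big(a_{e,\pm}-f(e_\pm)\big)^2\leq C\varepsilon^{1/(n-1)}\mathcal E.
\]
By the Cauchy--Schwarz inequality we also have
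$\varepsilon c_e(a_{e,+}-a_{e,-})^2\leq\int_{T_e}|du|^2$. Hence
$\varepsilon q^+(f)\leq(1+\so(1))\mathcal E$, and
\[
\sum_v\int_{C_v}u^2\leq\sum_vw_vf(v)^2+C\mathcal E
\leq\frac{1+\so(1)}{\varepsilon\lambda_1(\Gamma)}\,\mathcal E.
\]
Integrating along $T_e$ from one of its ends and using the same trace embedding, we
obtain
\[
\int_{T_e}u^2\leq C\varepsilon^{1/(n-1)}\|u\|^2_{H^1(C_{e_-})}+C\mathcal E
=\so(\varepsilon^{-1})\,\mathcal E.
\]
This proves~\eqref{poincareU}.

\smallskip
3) We now fix $\varepsilon$ and shrink the complement of $U$. Given a small
$\delta>0$, choose a smooth function $h$ with $\delta\leq h\leq1$ which equals one
on $U$ and equals $\delta$ outside a neighbourhood of $U$. We take this
neighbourhood to be so thin that
\[
\int_{M\setminus U}h^{n-2}\leq C\delta^{n-2},\qquad
\|h^n\|_{L^{n/2}(M\setminus U)}\leq C\delta^n.
\]
For the metric $h^2g$ the energy and the square of the norm are
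$\int_Mh^{n-2}|du|^2$ and $\int_Mh^nu^2$, respectively. Extending the sections
in~1) to $M$ linearly and independently of $\delta$, we get
\[
\limsup_{\delta\to0}\nu_m(h^2g)\leq\varepsilon\nu_m(\Gamma).
\]
If $u$ is a function with $\int_Uu=0$, the H\"older, Sobolev and Poincar\'e
inequalities on $(M,g)$ give
\[
\int_{M\setminus U}h^nu^2\leq C\delta^n\int_M|du|^2
\leq C\delta^2\int_Mh^{n-2}|du|^2,
\]
where $C$ may depend on $\varepsilon$ but not on $\delta$. Combining this
with~\eqref{poincareU} we find
\[
\liminf_{\delta\to0}\lambda_1(h^2g)\geq
(1-\so(1))\,\varepsilon\lambda_1(\Gamma).
\]
The lemma follows by taking the ratio of the two estimates and letting
$\varepsilon$ go to zero.
\end{proof}

\end{document}
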